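\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\Linv}{\mathcal{L}^{-1}}

\begin{document}
\title{Exact droplet spectra of a randomly walking air parcel\\
with evaporation and reactivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the random-walk model of an air parcel in a linear
supersaturation profile when droplets may evaporate completely and their
nuclei may be activated again. The time-dependent spectrum is found
exactly for zero, constant and uniformly accelerated drift. Without drift
the radii follow the Mittag-Leffler law of index $3/4$, and the relative
width saturates at $0.520$ instead of growing without bound. In a steady
updraft the known Gaussian spectrum holds only above one third of the mean
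surface area; below this point the spectrum is exponential in the radius
$a$. Nuclei with a Twomey activation spectrum of exponent $k<3/2$ produce
the small-size tail $a^{2k/3}$.
\end{abstract}

\maketitle

Cloud droplets grow at a rate set by the supersaturation they meet, so
turbulent motion of the air broadens their size spectrum \cite{PK}.
Turitsyn \cite{T} reduced this problem to the random walk and drift of an
air parcel in a linear supersaturation profile. The squared radius $A$ is
then Gaussian. Its relative width grows as $t^{1/2}$ without drift, and
decays as $t^{-1/2}$ in a steady ascent and as $t^{-3/2}$ in an
accelerated one. However, this solution lets $A$ become negative, and so it
fails just when the spectrum is broad: without drift, half of the
probability ends up at $A<0$. A real droplet evaporates and leaves a
nucleus which can be activated again. Simulations have confirmed the
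turbulent broadening \cite{Celani,Sardina} and have shown that evaporation
cycles strongly affect the spectrum \cite{Korolev,Yang,SBK}. Siewert, Bec
and Krstulovic \cite{SBK} built these cycles into a Lagrangian model,
studied it numerically and characterized the tail of its steady state.
Explicit spectra with a boundary at zero size are known when the
supersaturation is white noise, so that $A$ diffuses \cite{ML,Saito}. A
stationary problem with Ornstein--Uhlenbeck forcing has been solved in
queueing theory \cite{KM}. Neither case covers the parcel model, in which
the supersaturation is itself a random walk and there is no steady state.

Here we solve that model with evaporation and reactivation, at all times
and for all three types of drift. Our starting point is the known
half-line propagator of a randomly accelerated particle \cite{MW,B93,Brev}.
Two numbers that follow from our solution were found earlier in that
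context \cite{MRZ,RMR}, and we use them as checks. The spectra themselves
are, to our knowledge, new.

Let $a$ be the droplet radius and $A=a^2$. As in \cite{T}, the
supersaturation $s=s_0+s_1z$, with $s_1>0$, is prescribed, and the vertical
velocity is a drift plus white noise of intensity $D$. We count the height
$z$ from the saturation level, in units of $\sqrt{D/2}$, and measure $A$ in
units of $s_1\sqrt{D/2}$. The equations of motion are
\begin{align}
 \frac{\dd A}{\dd t}&=
 \begin{cases} z, & A>0,\\ \max(z,0), & A=0,\end{cases} \label{growth}\\
 \frac{\dd z}{\dd t}&=u(t)+v(t),\qquad u(t)=u_0+\alpha t, \label{walk}
\end{align}
with $\langle v(t)v(t')\rangle=2\delta(t-t')$. The second line of
(\ref{growth}) is the reactivation rule of \cite{SBK}. Activation
thresholds will be added at the end. Initially $A=A_i\ge0$ and
$z=z_0=(s_0/s_1)\sqrt{2/D}$. Define
\[
 X(t)=\int_0^t z\,\dd t',\qquad L(t)=-\min_{0\le t'\le t}X(t').
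\]
Equation (\ref{growth}) is solved by Skorokhod's reflection formula
\begin{equation}\label{skor}
 A(t)=X(t)+\max[A_i,L(t)]
\end{equation}
(see \cite{Bertoin} for a related use of it). Dropping the last term gives
the solution of \cite{T}. Indeed, $(X,z)$ has a Gaussian density $P_G$, and
$X$ has mean $A_0=z_0t+u_0t^2/2+\alpha t^3/6$ and variance $2t^3/3$. To go
beyond it we need the joint law of $X$, $L$ and $z$.

We first take $u=0$ and use the Laplace transform in time, with variable
$\mu=q^2$. Its inverse is denoted by $\Linv$. Let $G(x,z|x_0,z_0)$ be the
transform of the density of $x=x_0+X(t)$ and $z(t)$, restricted to paths
along which $x_0+X$ stays positive. The result of Marshall and Watson
\cite{MW}, in Burkhardt's form \cite{B93,Brev}, is
\[
 G=G_0-\iint_0^\infty\!\frac{\dd F\,\dd F'}{2\pi}\,
 \frac{e^{-Fx-F'x_0}}{F+F'}\,\psi_F(z)\psi_{F'}(-z_0),
\]
\[
 \psi_F(z)=F^{-1/6}e^{-2q^3/3F}\Ai\bigl(q^2F^{-2/3}-F^{1/3}z\bigr).
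\]
The free propagator $G_0$ depends on $x$ and $x_0$ only through $x-x_0$.
Introducing $\phi(x,z)=\int_0^\infty\dd F\,e^{-Fx}\psi_F(z)$, we can write
\begin{equation}\label{G}
 G=G_0-\frac1{2\pi}\int_0^\infty\!\dd y\,\phi(x+y,z)\,\phi(x_0+y,-z_0).
\end{equation}
For $x_0=\ell$ and $x=X+\ell$ the restriction on the paths is just
$L<\ell$. Differentiate with respect to $\ell$ at fixed $X$. The free term
drops out. The joint density of $Y=X+L$, $L=\ell$ and $z$, in the region
$Y,\ell>0$, therefore has the transform
\begin{equation}\label{factor}
 \frac1{2\pi}\,\phi(Y,z)\,\phi(\ell,-z_0).
\end{equation}
The product reflects the splitting of a path at its extremum, as in
\cite{MRZ}.

The key fact is that $\phi$ becomes elementary after integration over
height. For every $b>-2q$,
\begin{gather}
 \int_{-\infty}^\infty\!\dd z\,e^{bz}\phi(x,z)
 =\sqrt{\frac{\pi}{x}}\;e^{-\Phi_b\sqrt x},\label{key}\\
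 \Phi_b=\frac2{\sqrt3}\,(q-b)\sqrt{2q+b}.\label{Phi}
\end{gather}
To prove this, first let $-2q<b<0$. The identity
$\int e^{py}\Ai(y)\,\dd y=e^{p^3/3}$, valid for $p>0$, gives
\[
 \int\!\dd z\,e^{bz}\psi_F(z)
 =\frac1{\sqrt F}\exp\Bigl(-\frac{2q^3-3bq^2+b^3}{3F}\Bigr).
\]
Since $2q^3-3bq^2+b^3=(q-b)^2(2q+b)$, the exponent equals $-\Phi_b^2/4F$.
Integration over $F$ with the weight $e^{-Fx}$ now yields (\ref{key}). The
double integral converges absolutely, because
$\int e^{py}|\Ai(y)|\,\dd y\le e^{p^3/3}+\mathrm{const}/p$. Next,
(\ref{factor}) is nonnegative for all values of its arguments. Hence $\phi$
has a constant sign, which is positive by the case just proved. The Laplace
integral of a positive function converges along the real axis up to its
first singularity \cite{Widder}, so (\ref{key}) extends to all $b>-2q$.

We shall also need the moments of $\phi(x,0)$. Substitute
$\Ai(y)=\pi^{-1}\sqrt{y/3}\,K_{1/3}(2y^{3/2}/3)$ and $\zeta=2q^3/3F$, and
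use the standard integral
\[
 \int_0^\infty\!\zeta^{n-\frac12}e^{-\zeta}K_{\frac13}(\zeta)\,\dd\zeta
 =\frac{\sqrt\pi\,\Gamma(n+\frac16)\Gamma(n+\frac56)}
 {2^{n+1/2}\,\Gamma(n+1)}.
\]
For real $n\ge0$ this gives
\begin{equation}\label{phimom}
 \int_0^\infty\! x^n\phi(x,0)\,\dd x
 =\sqrt{\frac\pi q}\;\kappa_n\Bigl(\frac3{4q^3}\Bigr)^{n},
\end{equation}
where $\kappa_n=\Gamma(n+\frac16)\Gamma(n+\frac56)/2\pi$ and $\kappa_0=1$.

The drift is restored by the Cameron--Martin weight
$W=\exp(\frac12\int u\,\dd z-\frac14\int u^2\dd t)$, used for related
first-passage problems in \cite{Lachal,B08}. Integration by parts gives
\[
 \ln W=\tfrac12\bigl[u(t)z-u_0z_0-\alpha X\bigr]-\tfrac14\int_0^tu^2\dd t',
\]
so $W$ depends on the path only through $z$ and $X=Y-\ell$. With drift, the
density of $(Y,L,z)$ is thus
\begin{equation}\label{f}
 f(Y,\ell,z,t)=\frac W{2\pi}\,\Linv\bigl[\phi(Y,z)\phi(\ell,-z_0)\bigr].
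\end{equation}
By (\ref{skor}), paths with $L>A_i$ have $A=Y$, and the other paths have
$A=A_i+X$. The density of the latter is the Gaussian minus the contribution
of paths with the same $X$ and with $L>A_i$. For $A>0$ we obtain the general
solution
\begin{multline}\label{general}
 P(A,z,t)=P_G(A-A_i,z,t)\\
 +\int_{A_i}^\infty\!\dd\ell\,
 \bigl[f(A,\ell,z,t)-f(A-A_i+\ell,\ell,z,t)\bigr].
\end{multline}
The rest of the Gaussian distribution of heights belongs to dry nuclei. The
pair $(A,z)$ is Markovian, so an ascent made of several stages is described
by chaining (\ref{general}). Integration over $z$ is done by (\ref{key})
with $b=u(t)/2$, which is held fixed in the Laplace inversion.

The result is simplest for a parcel that starts dry at the saturation
level, $A_i=z_0=0$. Then $X$ takes negative values immediately, $L>0$ with
probability one, and $P=\int_0^\infty f(A,\ell,z,t)\,\dd\ell$. We expand
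$e^{\alpha\ell/2}$ in powers of $\ell$ and apply (\ref{key}) and
(\ref{phimom}). Termwise integration is justified by the positivity of $f$.
The density of the radius, $P_a=2a\int P\,\dd z$, is
\begin{multline}\label{main}
 P_a(a,t)=\exp\Bigl(-\frac{\alpha a^2}2-\frac14\int_0^tu^2\dd t'\Bigr)\\
 \times\sum_{n=0}^\infty\frac{\kappa_n}{n!}\Bigl(\frac{3\alpha}8\Bigr)^{n}
 \Linv\bigl[q^{-3n-1/2}e^{-a\Phi_b}\bigr].
\end{multline}
For a constant velocity $u=2b$ only one term is left:
\begin{equation}\label{const}
 P_a(a,t)=e^{-b^2t}\,\Linv\bigl[q^{-1/2}e^{-a\Phi_b}\bigr].
\end{equation}
The time transform of the spectrum is then a pure exponential in the
radius. We now examine the three types of drift in turn. By the relative
width $\varepsilon$ we mean the standard deviation of $a$ divided by its
mean, both taken over droplets with $a>0$.

For zero velocity, $\Phi_0=\sqrt{8/3}\,\mu^{3/4}$. Expanding the
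exponential in (\ref{const}) on a Hankel contour, we find
\begin{gather}
 P_a(a,t)=t^{-3/4}M\bigl(\sqrt{8/3}\;a\,t^{-3/4}\bigr),\label{mittag}\\
 M(y)=\sum_{n=0}^\infty\frac{(-y)^n}{n!\,\Gamma\bigl((1-3n)/4\bigr)}.\nonumber
\end{gather}
Here $M$ is the Mittag-Leffler probability density of index $3/4$. The
moments follow by integrating (\ref{const}) over $a$ before the inversion:
\begin{equation}\label{mom0}
 \int_0^\infty\! a^pP_a\,\dd a
 =\Bigl(\frac38\Bigr)^{\frac{p+1}2}
 \frac{\Gamma(p+1)}{\Gamma(1+3p/4)}\,t^{3p/4}.
\end{equation}
For $p=0$ this shows that a fraction $1-\sqrt{3/8}$ of the nuclei is dry.
That is the probability for $X$ to be at its minimum at the final time, in
agreement with \cite{MRZ}. For $p=2$ we get
$\langle A\rangle=\langle L\rangle=\sqrt{3/8\pi}\,t^{3/2}$, in agreement
with the mean extremum found in \cite{RMR}. The relative width does not
depend on time or on any parameter:
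\begin{equation}\label{eps}
 \varepsilon=\Bigl[\frac{2\,\Gamma(7/4)^2}{\Gamma(5/2)}-1\Bigr]^{1/2}
 \approx0.520 .
\end{equation}

If the parcel starts at $z_0>0$, evaporation requires a visit to $z=0$,
which has probability $\erfc(z_0/2\sqrt t)$. The Gaussian and its $t^{1/2}$
broadening therefore hold for $t\ll z_0^2$. Eventually the droplet
evaporates with probability one \cite{McKean}, and the parcel returns to
$z=0$. From that moment on (\ref{mittag}) applies. The moments converge as
well, since the initial conditions change $A$ by at most $A_i+|z_0|t$, while
$A$ is of order $t^{3/2}$. Thus the $t^{1/4}$ growth of $\varepsilon$ at
late times predicted in \cite{T} is replaced by saturation at the value
(\ref{eps}).

The limit law of $a/t^{3/4}$ does not rely on the idealizations in
(\ref{growth}) and (\ref{walk}). For $A_i=0$, Eq.~(\ref{skor}) reads
$A(t)=\max_{t'\le t}\int_{t'}^tz\,\dd t''$, which is continuous in the path
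$z$. Hence any velocity whose displacement obeys the functional central
limit theorem gives the same limit, even if it is non-Gaussian and
correlated in time. One may also include curvature and solute effects by
writing $\dd A/\dd t=z-S(A)$, with the K\"ohler term
$S=c_1A^{-1/2}-c_2A^{-3/2}$. This term is bounded above by some $S_{\max}$,
which lowers $A$ by at most $S_{\max}t$. It is positive for $A>c_2/c_1$.
Integrating from the last moment at which $A\le c_2/c_1$ shows that $A$ is
raised by at most $\max(A_i,c_2/c_1)$. Both changes are negligible against
$t^{3/2}$, and haze particles take the place of dry nuclei.

Broad spectra in parcel models can be an artefact of pooling droplets from
different heights \cite{Abade}. Since (\ref{general}) is resolved in height,
we can test for this. Let $A_i=z_0=0$ and let $u$ be any constant. By
(\ref{f}) and (\ref{phimom}), droplets observed at $z=0$ have
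\[
 \langle A^n\rangle_{z=0}=\frac{\sqrt\pi\,\kappa_n}
 {\Gamma\bigl((1+3n)/2\bigr)}\Bigl(\frac{3t^{3/2}}4\Bigr)^{n}.
\]
The values $n=1/2$ and $n=1$ give
$\varepsilon^2=15\,\Gamma(5/4)^2/4\sqrt\pi-1$, or $\varepsilon\approx0.859$.
At this level the spectrum is broader than the pooled one.

We turn to a steady updraft, $u=2b>0$, again with $A_i=z_0=0$. In terms of
$\lambda=\mu-b^2$, the transform of the moment of order $p$ is
$p!\,q^{-1/2}\Phi_b^{-p-1}$. It has a pole at $\lambda=0$ and a cut along
$\lambda\le-b^2$. With $y=\lambda/b^2$,
\begin{align*}
 \Phi_b&=b^{3/2}y\,\bigl(1-y/12+y^2/36+\dots\bigr),\\
 q^{-1/2}&=b^{-1/2}\bigl(1-y/4+5y^2/32+\dots\bigr).
\end{align*}
The residues give $1$, $\sqrt b\,(t-1/12b^2)$ and $bt^2+5/48b^3$ for
$p=0,1,2$. The cut contributes $O(e^{-\tau})$, where $\tau=b^2t$. Therefore
\begin{equation}\label{epsu}
 \varepsilon^2=\frac{24\tau+14}{(12\tau-1)^2}+O(e^{-\tau}).
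\end{equation}
The leading term is the $t^{-1/2}$ narrowing of \cite{T}, and (\ref{epsu})
contains all power corrections to it.

The shape of the spectrum changes more than its width. Put $a=xt$ in
(\ref{const}) and let $t\to\infty$ at fixed $x$:
\[
 P_a=\int\frac{\dd\mu}{2\pi i}\,q^{-1/2}e^{t(\mu-b^2-x\Phi_b)},\quad
 \frac{\dd\Phi_b}{\dd\mu}=\sqrt{\frac3{2q+b}}.
\]
This derivative is completely monotone in $\mu$. Hence $e^{-a\Phi_b}$ is
the transform of a positive function \cite{Feller}, and on any vertical line
its modulus is largest on the real axis. The saddle point lies at
$2q+b=3x^2$, which is possible with $q>0$ only if $x^2>b/3$. There
$\mu-b^2=\frac34(x^2-b)(3x^2+b)$, $\Phi_b=3x(x^2-b)$ and
$\dd^2\Phi_b/\dd\mu^2=-1/(6qx^3)$. Recalling that $A_0=bt^2$, we get
\begin{equation}\label{right}
 P_a\simeq x\sqrt{\frac3{\pi t}}\;e^{-3t(x^2-b)^2/4},\qquad A>A_0/3 .
\end{equation}
This is the Gaussian of \cite{T}, including its prefactor.

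For $x^2<b/3$ we fold the contour onto the negative $\mu$ axis and set
$\mu=\nu/t$. Near the branch point,
$\Phi_b=-2b^{3/2}/\sqrt3+\sqrt{3/b}\,\mu+O(|\mu|^{3/2})$. Moreover,
$|\dd\Phi_b/\dd\mu|\le\sqrt{3/b}$ in the whole cut plane. After the constant
factors are taken out, the integrand is thus bounded by
$|\nu|^{-1/4}\exp[-|\nu|(1-x\sqrt{3/b})]$. Dominated convergence gives
\begin{equation}\label{left}
 P_a\simeq\frac{\exp\bigl(-b^2t+2b^{3/2}a/\sqrt3\bigr)}
 {\Gamma(\frac14)\,\bigl(t-a\sqrt{3/b}\bigr)^{3/4}},\qquad A<A_0/3 .
\end{equation}
The exponents in (\ref{right}) and (\ref{left}) agree at $x^2=b/3$ together
with their first two derivatives, while the third derivative jumps. So the
spectrum has a third-order transition at one third of the mean surface area.
The abundance of the smallest droplets decays as $e^{-b^2t}$, whereas the
Gaussian gives $e^{-3b^2t/4}$.

The last case is the accelerated ascent, $\alpha>0$ and $u_0\ge0$. For any
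initial state, $L\le\int_0^\infty\max(-z,0)\,\dd t$. This bound has finite
moments of all orders, because $z(t)$ is Gaussian with variance $2t$ and a
mean that grows as $t^2$. By (\ref{skor}), all moments of $A-X$ stay
bounded. The relative width of $A$ is therefore
$2\sqrt6\,\alpha^{-1}t^{-3/2}$ at large times, which confirms the law of
\cite{T} in the presence of evaporation.

The small sizes again behave differently. Let $A_i=z_0=0$. As $a\to0$, the
positive kernel $\Linv[e^{-a\Phi_b}]$ tends to $\delta(t)$. In (\ref{main})
the terms with $n\ge1$ convolve this kernel with a continuous function. The
term $n=0$ is a Hankel integral, continuous in $a$. Thus
\begin{equation}\label{plateau}
 P_a(0^+,t)=\frac{e^{-\frac14\int_0^tu^2\dd t'}}{t^{3/4}}
 \sum_{n=0}^\infty\frac{\kappa_n\,(3\alpha t^{3/2}/8)^n}
 {n!\,\Gamma(\frac14+\frac{3n}2)} .
\end{equation}
Reactivation keeps the density of radii positive at $a=0$ at all times. By
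Stirling's formula, the largest term of this positive series has
$n\simeq\alpha^2t^3/24$, and its logarithm is $\alpha^2t^3/48$ to leading
order. Hence $\ln P_a(0^+,t)\simeq-\alpha^2t^3/16$. This is three times the
exponent given by the Gaussian.

Up to now a nucleus has been activated as soon as the air is saturated. Real
nuclei have thresholds. In \cite{T} activation was represented by a
prescribed injection rate, and the resulting wing of the spectrum was
estimated assuming a narrow peak. Here the rate follows from the motion of
the parcel. A dry nucleus with threshold $c>0$ starts to grow from $A=0$
when $z$ reaches $c$, and becomes dry again when $A$ returns to zero. This
is the rule of Lagrangian schemes with Twomey activation \cite{GDP}. We take
$Nc^k$ nuclei with thresholds below $c$ \cite{Twomey}, all dry at $z_0=0$,
and a constant velocity $u=2b\ge0$. The Laplace variable is again
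$\lambda=q^2-b^2>0$.

The history of a nucleus is a sequence of independent cycles, each starting
at $(A,z)=(0,c)$. Similar cycles occur in the record statistics of $X$
\cite{GL}. Consider first $u=0$, and let $T$ be the time needed to evaporate
and come back to $z=0$. Apply the Markov property at $T$ to the model
without a threshold. The part of its spectrum with $L>0$ is
$\langle e^{-\mu T}\rangle$ times the spectrum started from $(0,0)$. By
(\ref{factor}), $\langle e^{-\mu T}\rangle=H(-c)/H(0)$, where
$H(z)=\int_0^\infty\phi(\ell,z)\,\dd\ell$. For $-2q<\beta<q$,
Eq.~(\ref{key}) gives
\[
 \int e^{\beta z}H(z)\,\dd z=\frac{\sqrt{3\pi}}{(q-\beta)\sqrt{2q+\beta}} .
\]
So $H/\sqrt{3\pi}$ is the convolution of $e^{-qz}$ on $z>0$ with
$e^{2qz}/\sqrt{\pi|z|}$ on $z<0$. Evaluating it, we find
$H(-c)/H(0)=e^{qc}\erfc\sqrt{3qc}$. The climb from $0$ to $c$ adds a factor
$e^{-qc}$. The duration of a full cycle thus has the transform
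$\erfc\sqrt{3qc}$. The net displacement over a cycle is zero, so the drift
enters this expression only through $q$. Its value at $\lambda=0$ is the
return probability under a constant force, studied in \cite{B08}.

The first activation contributes a factor $e^{(b-q)c}$. The size density
within one cycle has the transform $e^{-bc}g(a,c)$, where
$g=\int\dd z\,e^{bz}G(a^2,z|0,c)$. Summing the geometric series of cycles,
we obtain the transform of the number of droplets per unit radius,
\begin{equation}\label{twomey}
 \tilde n(a,\lambda)=2aNk\int_0^\infty\!\dd c\,
 \frac{c^{k-1}e^{-qc}\,g(a,c)}{\erf\sqrt{3qc}} .
\end{equation}
The function $g$ is determined by the identity, valid for $\beta>b$,
\begin{equation}\label{ghat}
 \hat g(\beta)\equiv\int_0^\infty\!\!\dd c\,e^{-\beta c}g
 =\int_0^\infty\!\!\dd\theta\,
 e^{-a(\Phi_b\cosh\theta-\Phi_\beta\sinh\theta)} .
\end{equation}
To derive it, set $x=A$, $x_0=0$ and $z_0=c$ in (\ref{G}). The left side
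vanishes for $c<0$. Multiply by $e^{bz-\beta c}$ with $b<\beta<q$, and
integrate over all real $z$ and $c$. In the free term, $z-c$ and $X-ct$ are
centred Gaussian variables with variances $2t$ and $2t^3/3$ and covariance
$t^2$. The integral over $c$ removes $\delta(A-X)$, and the Gaussian average
leaves
\[
 \int_0^\infty\frac{\dd t}t\,e^{-mt-(\beta-b)A/t},\qquad
 m=q^2-\frac{b^2+b\beta+\beta^2}3 .
\]
Since $4m(\beta-b)=\Phi_b^2-\Phi_\beta^2$, this equals
\[
 2K_0\Bigl(a\sqrt{\Phi_b^2-\Phi_\beta^2}\Bigr)
 =\int_{-\infty}^\infty\!\!\dd\theta\,
 e^{-a(\Phi_b\cosh\theta+\Phi_\beta\sinh\theta)} .
\]
In the second term of (\ref{G}) we use (\ref{key}) twice and substitute
$y=A\sinh^2\theta$. The result is the same integral taken over $\theta>0$
only. The difference of the two terms is (\ref{ghat}), which extends to all
$\beta>b$ by analyticity.

Now let $a\to0$ for $0<k<3/2$, and write $\gamma=3/2-k$ and
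$\sigma=2\gamma/3$. For $c\to0$ the weight multiplying $g$ in
(\ref{twomey}) is equivalent to $\sqrt{\pi/12q}\;c^{-\gamma}e^{-qc}$. For
$c$ above any fixed positive number, both weights are bounded by
$\mathrm{const}\cdot e^{-\beta c}$ with $b<\beta<q$. That region contributes
at most a multiple of $\hat g(\beta)=O(\ln a^{-1})$. It remains to evaluate
\[
 J=\int_0^\infty\!\dd c\,c^{-\gamma}e^{-qc}g
 =\frac1{\Gamma(\gamma)}\int_0^\infty\!\dd y\,y^{\gamma-1}\hat g(q+y),
\]
where $\Phi_{q+y}=-2y\sqrt{q+y/3}$. After the rescaling $y\to a^{-2/3}y$,
the integrand of (\ref{ghat}) increases as $a\to0$ to
$\exp(-2y^{3/2}\sinh\theta/\sqrt3)$. By monotone convergence,
\[
 a^\sigma J\to\frac{2\,\Gamma(\sigma)}{3\,\Gamma(\gamma)}
 \Bigl(\frac34\Bigr)^{\sigma/2}
 \int_0^\infty\frac{\dd\theta}{\sinh^\sigma\theta}.
\]
The last integral is $\Gamma(\sigma/2)\Gamma(k/3)/2\sqrt\pi$. The power
$a^{-\sigma}$ dominates the logarithm, so
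$\tilde n\simeq NC_k\,q^{-1/2}a^{2k/3}$. The continuity theorem for Laplace
transforms of positive measures \cite{Feller} then gives
\begin{gather}
 n(a,t)\simeq NC_k\,\frac{e^{-b^2t}}{\Gamma(\frac14)\,t^{3/4}}\;a^{2k/3},
 \label{tail}\\
 C_k=\frac1{\sqrt3}\Bigl(\frac34\Bigr)^{\sigma/2}
 \frac{\Gamma(1+\frac k3)\,\Gamma(\sigma)\,\Gamma(\frac\sigma2)}
 {\Gamma(\frac{3\sigma}2)},\quad\sigma=1-\frac{2k}3,\nonumber
\end{gather}
where (\ref{tail}) is understood as an average over any fixed time interval.
As $k\to0$ all thresholds go to zero and $C_k\to1$, which reproduces
(\ref{plateau}) at $\alpha=0$.

In summary, the parcel model remains exactly solvable when droplets
evaporate and are reactivated. Without drift, evaporation stops the relative
broadening and leads to the parameter-free spectrum (\ref{mittag}). In a
rising parcel the decay laws $t^{-1/2}$ and $t^{-3/2}$ survive, but the
small-size side of the spectrum is not Gaussian. In a steady updraft it
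separates from the Gaussian at $A_0/3$. With activation thresholds and a
constant drift, the spectrum vanishes at small radii as a power fixed by the
aerosol exponent $k$ alone.

As in \cite{T}, the supersaturation profile is prescribed. The results
therefore apply while depletion of vapour by the droplets can be neglected.
They do not describe the steady state that this feedback produces
\cite{SBK}.

\end{document}
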